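\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RT}{\mathrm{RT}_{\mathrm{ca}}}
\newcommand{\DLIN}{\mathrm{DLIN}_{\mathrm{ca}}}
\newcommand{\NLIN}{\mathrm{NLIN}_{\mathrm{ca}}}
\newcommand{\TIME}{\mathrm{TIME}_{\mathrm{ca}}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Some}{\mathrm{Some}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\site}[2]{\langle #1,#2\rangle}
\newcommand{\dia}{\mathord{\diamond}}

\begin{document}

\begin{frontmatter}
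\title{Real time, linear time and linear space\\ for cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare real time, linear time and linear space on deterministic
one-dimensional cellular automata. Whether these three classes differ has been
in question since Smith's work of 1972.
\begin{itemize}
\item Real time is strictly weaker than linear time unless $\FPT=\Wone$.
Indeed, if the two classes coincide, then quantified Boolean circuits of size
$s$ with $v$ variables can be evaluated in time $2^{O(\sqrt v)}s^{O(1)}$.
Unless $\FPT=\Wone$, real time is not closed under reversal, and neither class
is closed under concatenation or iteration.
\item With no hypothesis, linear time is strictly weaker than linear space.
\end{itemize}
The first result comes from a normal form for linear time, which turns any
acceleration to real time into a procedure that eliminates quantifiers. The
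second one adapts Williams's simulation of time by space. Finally, if the
exponent of $k$-Clique is unbounded, the time bounds $n+O(n^\alpha)$,
$\alpha\ge0$, define pairwise distinct classes.
\end{abstract}

\begin{keyword}
Cellular automata \sep real time \sep linear time \sep closure properties \sep
parameterized complexity \sep descriptive complexity.
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Grandjean, Olive and Richard~\cite{GOR12} identified linear time on
\emph{nondeterministic} cellular automata with a fragment of existential
second-order logic. On words, their theorem reads
$\NLIN=\mathrm{ESO}(\mathrm{var}\ 2)$. Their proof uses the fact that such an
automaton can always be made to stop in \emph{real time}, the least time in
which the whole input can reach the output cell. Whether the same is true of
\emph{deterministic} automata is one of the oldest problems of the subject.
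Writing $\RT$ and $\DLIN$ for deterministic real time and linear time, we have
\[
\RT\ \subseteq\ \DLIN\ \subseteq\ \DSPACE(n),
\]
where the last class is what the automata recognize with no time bound. The
study of this chain goes back to Smith~\cite{Smith72}. It has followed two
directions.

\paragraph{\textit{(a)} Simulations}
Linear time can be accelerated to time $(1+\varepsilon)n$ for every
$\varepsilon>0$~\cite{IKM85,MR92}. Real time is the same as linear time on
one-way automata~\cite{CC84}. Ibarra and Jiang~\cite{IJ88} proved that
$\RT=\DLIN$ iff $\RT$ is closed under reversal, and that this equality implies
closure under concatenation. Terrier~\cite{Terrier06} proved that $\RT=\DLIN$
iff $\RT$ is closed under cyclic shifts.

\paragraph{\textit{(b)} Logic}
Following~\cite{GOR12}, both classes were characterized by Horn fragments of
existential second-order logic: $\DLIN$ by Bacquey, Grandjean and
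Olive~\cite{BGO17}, and $\RT$ by Grandjean and Grente~\cite{GG19}.

\medskip

Neither direction has separated two classes of the chain, and even
$\RT\ne\DSPACE(n)$ is recorded as open in~\cite{GG19}. The hypothesis
$\mathrm P\ne\mathrm{PSPACE}$ makes the second inclusion strict. For the first
one, we know of no earlier separation under any standard hypothesis. The
difficulty is that the two classes are very close: both lie in sequential time
$O(n^2)$, and a linear amount of padding sends the larger into the smaller.
Hence the two questions of this paper:
\begin{enumerate}
\item Does linear time recognize more than real time?
\item Does unbounded time recognize more than linear time?
\end{enumerate}

\subsection*{Our results:}

We answer both questions positively, the first one under a standard hypothesis
and the second one unconditionally.
\begin{enumerate}
\item \emph{Real time versus linear time:} if $\RT=\DLIN$, then quantified
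Boolean circuits of size $s$ with $v$ variables can be evaluated in time
$2^{O(\sqrt v)}s^{O(1)}$ (Theorem~\ref{thm:main}). In particular,
\[
\FPT\ne\Wone\ \Longrightarrow\ \RT\subsetneq\DLIN .
\]
Under this hypothesis, an explicit language of $\DLIN$ is not even recognized
in time $n+O(n^{1-\varepsilon})$.
\item \emph{Linear time versus linear space:}
$\DLIN\subseteq\DSPACE(\sqrt{n\log n})\subsetneq\DSPACE(n)$
(Theorem~\ref{thm:space}). The simulation works for pictures of any dimension.
\end{enumerate}
The method of (1) also answers, negatively and under the same hypothesis, the
questions of closure under reversal, concatenation and iteration. Under the
nonuniform version of the hypothesis, it gives a dense time hierarchy that
starts at real time (Section~\ref{sec:hierarchy}).

The idea of (1) is the following. A real-time automaton can do very little work
that depends on the last letters of its input. So its computations on many
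words $xy_1,\dots,xy_r$ with short endings can all be carried out for the price
of one. If a universal linear-time automaton could be accelerated to real time,
a whole block of quantifiers could therefore be removed from a program while
its size grows by a constant factor only. The result is again a program, and
the operation can be repeated.

Several ingredients are borrowed. Feeding a hypothetical fast algorithm back
into itself is the method of Paturi and Pudl\'ak~\cite{PP10}, of Salamon and
Wehar~\cite{SW22} and of Williams~\cite{Wil24}. The closest of these works
is~\cite{SW22}, which iterates an essentially linear algorithm for the
satisfiability of circuits with logarithmically many inputs. Reading a
real-time computation along its diagonals is classical~\cite{CC84}, and so is
the universal automaton~\cite{AC87}. Our contribution in (1) is to show that
acceleration to real time supplies the required speed-up, with a loss small
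enough to be iterated. Result (2) is a direct adaptation of the way
Williams~\cite{Wil25} uses the algorithm of Cook and Mertz~\cite{CM24}.

\section{Preliminaries}

Words given to an automaton are nonempty. Tuples of words are written with
separators, and the integers they contain are written in unary. The symbols
$\sharp$, $\natural$, $\dia$, $\$$, $?$ are reserved for the uses described
below. Turing machines are deterministic and have several tapes.

\subsection{Automata and their time classes}

\begin{definition}
An \emph{automaton} is a tuple $\A=(\Sigma,\Gamma,\delta,F)$, where $\Gamma$ is
a finite set of states and $\Sigma,F\subseteq\Gamma$. With
$\Gamma^\sharp=\Gamma\cup\{\sharp\}$, the transition function
$\delta:(\Gamma^\sharp)^3\to\Gamma^\sharp$ satisfies $\delta(p,q,r)=\sharp$ iff
$q=\sharp$. On input $w=w_1\dots w_n$, the state $\site it$ of cell
$i\in\mathbb Z$ at time $t$ is given by
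\begin{align*}
\site i0&=w_i\ \text{ if }1\le i\le n,\qquad \site i0=\sharp\ \text{ otherwise},\\
\site i{t+1}&=\delta\bigl(\site{i-1}t,\site it,\site{i+1}t\bigr).
\end{align*}
\end{definition}

\begin{definition}
The automaton \emph{recognizes $L$ in time $T$} if, for every word $w$ of
length $n$ and every $t\ge T(n)$, we have $w\in L$ iff $\site1t\in F$. These
languages form the class $\TIME(T)$. We set
\[
\RT=\TIME(n)\qquad\text{and}\qquad \DLIN=\bigcup_{c\ge1}\TIME(cn).
\]
\end{definition}

\begin{remark}\label{rk:freeze}
A signal sent from the right border at speed $1/c$ tells cell $1$ when time
$cn$ is reached. So $\RT$ and $\DLIN$ are unchanged if the answer is read at
time $T(n)$ only. For a language of $\DLIN$, we may also require that from time
$cn$ on, cell $1$ stays in one of two states $\mathsf{yes}$ and $\mathsf{no}$.
\end{remark}

An automaton is \emph{one-way} if $\delta(p,q,r)$ does not depend on $r$. Its
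answer is then read in cell $n$.

\begin{fact}[\cite{CC84}, see also \cite{GG19}]\label{fact:oneway}
A language is in $\RT$ iff a one-way automaton recognizes it in linear time.
\end{fact}

The next notion spares us most of the programming of automata.

\begin{definition}
A function on words is \emph{linear} if it is a composition of finitely many
functions of the following two kinds:
\begin{itemize}
\item a function computed in linear time by a Turing machine;
\item for a fixed automaton, the function that maps $(w,t)$, with $t$ in unary,
to the configuration $\site1t\cdots\site{|w|}t$ reached on input $w$.
\end{itemize}
\end{definition}

\begin{fact}\label{fact:linear}
A language is in $\DLIN$ iff its characteristic function is linear.
\end{fact}

\begin{proof}
This is standard, and ``only if'' is clear. Conversely, all intermediate words
have length $O(n)$, so they fit in $n$ cells once folded a constant number of
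times. An automaton simulates a Turing machine with constant
slowdown~\cite{Smith72}. A firing squad~\cite{Waksman66} synchronizes a row of
cells in linear time. Two firing squads launched $t$ steps apart start and stop
a run of exactly $t$ steps.
\end{proof}

\subsection{Hypotheses under consideration}

A \emph{quantified circuit} is a sentence
$Q_1a_1\dots Q_va_v\;C(a_1,\dots,a_v)$, where $C$ is a Boolean circuit and each
$Q_i$ is $\exists$ or $\forall$. Its \emph{size} $s\ge v$ is the length of its
description. It is \emph{existential} if every $Q_i$ is $\exists$.

\begin{definition}
Quantified (resp.\ existential) circuits are \emph{easy} if a Turing machine
decides their truth in time $2^{O(\sqrt v)}s^{O(1)}$.
\end{definition}

Two standard hypotheses exclude this. The first is $\FPT\ne\Wone$. It is
equivalent to the absence of an algorithm that detects a $k$-clique in an
$N$-vertex graph in time $f(k)N^{O(1)}$ with $f$ computable~\cite{DF95}. The
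second is the \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH90}:
for no $\gamma<1$ is the satisfiability of formulas of length $s$ decidable in
time $2^{O(s^\gamma)}$.

\begin{lemma}\label{lem:hyp}
If existential circuits are easy, then $\FPT=\Wone$ and the Satisfiability
Hypothesis fails.
\end{lemma}

\begin{proof}
The second claim follows from $v\le s$. The existence of a $k$-clique is
expressed by an existential circuit of size $N^{O(1)}$ with
$v=k\lceil\log_2N\rceil$ variables. As $2\sqrt v\le k+\lceil\log_2N\rceil$, it
is decided in time $2^{O(k)}N^{O(1)}$.
\end{proof}

\begin{remark}
We do not use the Exponential Time Hypothesis, whose refutation was recently
announced~\cite{OpenAI26}. The announced running time is
$2^{O(v/\sqrt{\log v})}$ for $3$-CNF formulas with $O(v)$ clauses
(see~\cite{SS26}). The two hypotheses above are among those now used in its
place~\cite{MIT26,Molter26}.
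\end{remark}

\section{Separating $\DLIN$ from linear space}

In this section only, automata may have any dimension $d$. The input is then a
picture of domain $[1,n]^d$ surrounded by $\sharp$, the neighbourhood is
contained in $\{-1,0,1\}^d$, and the answer is read in cell $(1,\dots,1)$.

\begin{theorem}\label{thm:space}
Let $T(n)\ge n$ be computable in space $O(\log T(n))$. If a $d$-dimensional
automaton recognizes $L$ in time $T$, then a Turing machine decides $L$ in space
$O\bigl((T\log T)^{d/(d+1)}\bigr)$. In particular,
\[
\DLIN\subseteq\DSPACE\bigl(\sqrt{n\log n}\bigr)\subsetneq\DSPACE(n).
\]
\end{theorem}

Williams's theorem~\cite{Wil25}, applied to the quadratic sequential simulation
of an automaton, only gives space $O(n\sqrt{\log n})$. The point is that, in
his reduction, the height of the tree can be governed by the \emph{parallel}
time.

An instance of \emph{tree evaluation} is a complete $r$-ary tree of height $h$.
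Each leaf carries a value in $\{0,1\}^b$. Each inner node carries the table of
a function $\{0,1\}^{rb}\to\{0,1\}^b$, which determines its value from those of
its children.

\begin{theorem}[{\cite{CM24}, as stated in \cite[Theorem 2.2]{Wil25}}]\label{thm:cm}
The first bit of the value of the root can be computed in space
$O(rb+h\log(rb))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $m=\Theta\bigl((T\log T)^{1/(d+1)}\bigr)$ be an integer and let
$h=\lceil T/m\rceil$. Partition $\mathbb Z^d$ into the cubes $mz+[1,m]^d$,
$z\in\mathbb Z^d$. Let $B(z,j)$ be the content of cube $z$ at time $jm$. Write
it with $b=O(m^d)$ bits, the first of which tells whether the cell
$mz+(1,\dots,1)$ is in an accepting state. Since $hm\ge T$, the answer is the
first bit of $B(0,h)$.

Information travels a distance at most $m$ in $m$ steps. Hence
\[
B(z,j+1)=\Phi\bigl((B(z+z',j))_{z'\in\{-1,0,1\}^d}\bigr)
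\]
for a single function $\Phi$, which direct simulation computes in space $O(b)$.
(Invalid codes are read as $\sharp$.) Unfolding this recurrence gives a tree of
height $h$ and arity $r=3^d$ whose inner nodes all carry $\Phi$. The leaf at
the end of the path $z'_1,\dots,z'_h$ carries $B(z'_1+\dots+z'_h,0)$, which is
read off the input.

An address in this instance has $O(h+b)$ bits, and the bit at a given address
is computable in space $O(h+b+\log n)$. We can therefore run the algorithm of
Theorem~\ref{thm:cm} without writing the instance down. The total space is
$O(m^d+h\log T)=O(m^d)$. The strict inclusion follows from the space hierarchy
theorem.
\end{proof}

\begin{remark}
For the same reason, some language of $\DSPACE(n)$ is not recognized by any
one-dimensional automaton in time $O(n^{2-\varepsilon})$, for any
$\varepsilon>0$.
\end{remark}

\section{Separating $\RT$ from $\DLIN$}\label{sec:main}

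Here is our main result. The language $\Eval$ is defined below.

\begin{theorem}\label{thm:main}
There is a language $\Eval\in\DLIN$ with the following properties.
\begin{enumerate}
\item If $\Eval$ is recognized in time $n+O(n^{1-\varepsilon})$ for some
$\varepsilon>0$, and in particular if $\Eval\in\RT$, then quantified circuits
are easy.
\item If $\Eval$ is recognized in time $n+o(n)$, then for every $\eta>0$,
quantified circuits can be evaluated in time $2^{\eta v}s^{O(1)}$.
\end{enumerate}
\end{theorem}

Thus the acceleration to time $(1+\varepsilon)n$ is optimal, unless arbitrary
quantified circuits can be evaluated in time subexponential in their number of
variables.

The theorem follows from three propositions. Proposition~\ref{prop:normal}
normalizes every linear predicate into a program of linear size.
Proposition~\ref{prop:batch} shows that computations close to real time can be
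shared. Proposition~\ref{prop:elim} combines the two and eliminates a block of
quantifiers.

\subsection{A normal form for linear time}

We use an intrinsically universal automaton, in the following form. The result
is due to Albert and \v Culik~\cite{AC87}. A construction is recalled in the
appendix. A map $\varphi$ from letters to words is applied to sequences letter
by letter.

\begin{fact}\label{fact:univ}
There are a finite set $\Upsilon$ and a local rule
$\upsilon:\Upsilon^3\to\Upsilon$ with the following property. For every finite
set $S$ and every rule $\delta:S^3\to S$, there are integers $k,\tau\ge1$ and
an injective map $\varphi:S\to\Upsilon^k$ such that, whenever one step of
$\delta$ takes $\xi\in S^{\mathbb Z}$ to $\xi'$, exactly $\tau$ steps of
$\upsilon$ take $\varphi(\xi)$ to $\varphi(\xi')$.
\end{fact}

Let $\U$ be the automaton with states $\Upsilon$ that applies $\upsilon$, and
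reads a neighbouring $\sharp$ as some fixed element of $\Upsilon$.

\begin{definition}
A \emph{program with $v$ arguments} is a tuple
\[
P=(u,\ p_1^0,p_1^1,\ \dots,\ p_v^0,p_v^1,\ u',\ j,\ t,\ q),
\]
where $u$, $u'$ and the $p_i^0,p_i^1$ are words over $\Upsilon$, the integers
$j,t$ are in unary, and $q\in\Upsilon$. Its \emph{size} $|P|\ge v$ is its
length as a word. For $a\in\{0,1\}^v$, we set $P(a)=1$ if $\site jt=q$ in the
computation of $\U$ on
\[
u\,p_1^{a_1}\cdots p_v^{a_v}\,u',
\]
and $P(a)=0$ otherwise. Finally, $\Eval=\{P\dia a: P(a)=1\}$.
\end{definition}

To evaluate $P(a)$, one builds the above word, runs $\U$ for $t$ steps and
inspects cell $j$. So $\Eval\in\DLIN$ by Fact~\ref{fact:linear}, and a Turing
machine computes $P(a)$ in time $O(|P|^2)$. Notice that the arguments are at
the \emph{right end} of the word $P\dia a$.

\begin{proposition}\label{prop:normal}
Let $f(x,a)$ be a linear function with values in $\{0,1\}$. Given $x$ and $v$,
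one can construct in polynomial time a program $P$ with $v$ arguments such that
\[
|P|=O(|x|+v+1)\qquad\text{and}\qquad P(a)=f(x,a)\ \text{ for all }a\in\{0,1\}^v .
\]
The implied constant depends only on $f$.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:linear} and Remark~\ref{rk:freeze}, some automaton
$(\Sigma,\Gamma,\delta,F)$ recognizes $\{x\dia a:f(x,a)=1\}$, with cell $1$ in
state $\mathsf{yes}$ or $\mathsf{no}$ at time $cn$. Apply Fact~\ref{fact:univ}
to $S=\Gamma^\sharp$ and $\delta$. Choose a position $j_0\le k$ where
$\varphi(\mathsf{yes})$ and $\varphi(\mathsf{no})$ differ, and let $q$ be the
letter of $\varphi(\mathsf{yes})$ at this position. With $n=|x|+1+v$, set
\begin{gather*}
t=\tau cn,\qquad j=kt+j_0,\qquad p_i^0=\varphi(0),\qquad p_i^1=\varphi(1),\\
u=\varphi(\sharp^t\,x\dia),\qquad u'=\varphi(\sharp^t).
\end{gather*}
This program has size $O(n)$. On arguments $a$, it runs $\U$ on the word
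$\varphi(\sharp^t\,x\dia a\,\sharp^t)$. The interval $[j-t,j+t]$ lies inside
this word, so the borders have no influence on $\site jt$. This state is
therefore the same as in the evolution of
$\varphi(\cdots\sharp\sharp\,x\dia a\,\sharp\sharp\cdots)$. By
Fact~\ref{fact:univ}, it is the letter at position $j_0$ of
$\varphi(\mathsf{yes})$ if $f(x,a)=1$, and of $\varphi(\mathsf{no})$ otherwise.
\end{proof}

\subsection{Sharing a computation}

\begin{definition}
Let $\A=(\Sigma,\Gamma,\delta,F)$ be an automaton. A \emph{batch} is a word
\[
x\ \$\ y_1\,\natural^{e_1+1}\,?\ \ y_2\,\natural^{e_2+1}\,?\ \cdots\
y_r\,\natural^{e_r+1}\,?
\]
with $x\in\Sigma^+$, $y_i\in\Sigma^*$ and $e_i\ge0$, where the letters $\$$,
$\natural$, $?$ are not in $\Sigma$. Its $i$-th \emph{answer} is $1$ if
$\site1{|xy_i|+e_i}\in F$ in the computation of $\A$ on $xy_i$, and $0$
otherwise. We denote by $\Some(\A)$ the set of batches with at least one answer
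equal to $1$.
\end{definition}

The common prefix $x$ is written only once. The next proposition says that it
is also paid for only once.

\begin{proposition}\label{prop:batch}
For every automaton $\A$, the function that maps a batch to its sequence of
answers is linear. Moreover, $\Some(\A)\in\RT$.
\end{proposition}

\begin{proof}
Consider first one input $w$ of length $n$, and put $w_k=\sharp$ for $k>n$. For
$k\ge0$, define the infinite sequence $D_k$ by
\[
D_k(t)=\bigl(\site{k-t-1}t,\ \site{k-t}t\bigr),\qquad t\ge0.
\]
The sequence $D_0$ is constant, equal to $(\sharp,\sharp)$. For
$\sigma\in\Sigma\cup\{\sharp\}$, let $M_\sigma$ be the following finite
transducer. It starts in state $\sigma$. When it reads $(p,p')$ in state $q$,
it writes $(p',q)$ and goes to state $\delta(p,p',q)$. We claim that
\begin{equation}\label{eq:diag}
D_k=M_{w_k}(D_{k-1})\qquad\text{for all }k\ge1.
\end{equation}
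Indeed, suppose that $M_{w_k}$ is in state $\site{k-t}t$ before it reads
$D_{k-1}(t)$, as is the case for $t=0$. It reads
$(\site{k-t-2}t,\site{k-t-1}t)$. So it writes $D_k(t)$ and goes to state
$\site{k-t-1}{t+1}$. This proves~\eqref{eq:diag} by induction on $t$.

Cell $1$ is the only cell that is not in state $\sharp$ while its left
neighbour is. Consequently, for $e\ge0$, the sequence $D_{n+1+e}$ contains
exactly one letter of $\{\sharp\}\times\Gamma$, namely
\begin{equation}\label{eq:answer}
D_{n+1+e}(n+e)=\bigl(\sharp,\site1{n+e}\bigr).
\end{equation}

Now read a batch as a chain of transducers, one for each letter. They act on
sequences with two tracks, called \emph{main} and \emph{saved}. The first
transducer receives $D_0$ on both tracks.
\begin{itemize}
\item A letter $\sigma\in\Sigma$ applies $M_\sigma$ to the main track, and the
letter $\natural$ applies $M_\sharp$. Both pass on the saved track unchanged.
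\item The letter $\$$ copies the main track onto the saved track.
\item The letter $?$ raises a flag if it ever reads a letter of
$\{\sharp\}\times F$ on the main track. It writes the saved track on both
tracks.
\end{itemize}
By~\eqref{eq:diag}, the sequence $D_{|x|}$ is the same for all the inputs
$xy_i$. It is saved by $\$$ and restored by each $?$. Hence the $i$-th letter
$?$ receives, on the main track, the sequence $D_{|xy_i|+1+e_i}$ of the input
$xy_i$. By~\eqref{eq:answer}, its flag is raised iff the $i$-th answer is $1$.

A one-way automaton runs this chain. Cell $k$ holds the state of the $k$-th
transducer and the last letter it has written. Cell $1$ works at every step,
and every other cell starts one step after its left neighbour. So cell $k$
handles the letter of index $t$ at time $k+t$. If the batch has length $m$, then
$|xy_i|+e_i<m$ for all $i$, and all flags have their final value at time $2m$.
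This proves the first assertion.

The same automaton can check the format of its input, which is a regular
condition, and pass the disjunction of the flags to the right. So it recognizes
$\Some(\A)$ in linear time, and Fact~\ref{fact:oneway} gives the second
assertion.
\end{proof}

\subsection{Eliminating quantifiers}

\begin{proposition}\label{prop:elim}
Suppose that an automaton $\A$ recognizes $\Eval$ in time $n+e(n)$. There is a
constant $c\ge1$, depending only on $\A$, with the following property. Let
$\ell,\kappa\ge1$ be integers such that
\begin{equation}\label{eq:kappa}
e(n)\le n/2^\ell+\kappa\qquad\text{for all }n,
\end{equation}
and let $B=2^\ell(\ell+\kappa)$. Given $\kappa$, a program $P$ with $v\ge\ell$
arguments and quantifiers $Q_1,\dots,Q_\ell$, one can construct, in time
polynomial in $|P|+B$, a program $P'$ with $v-\ell$ arguments such that
\begin{equation}\label{eq:elim}
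\begin{gathered}
|P'|\le c\,(|P|+B),\\
P'(a)=Q_1b_1\dots Q_\ell b_\ell\;P(ab_1\dots b_\ell)
\quad\text{for all }a\in\{0,1\}^{v-\ell}.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We first define a function $f(x,a)$ that depends on $\A$ alone. Here
$x=(P,\mathbf Q,z)$, where $\mathbf Q$ is a sequence of quantifiers and $z$ is
a word.
\begin{enumerate}
\item Form the word $P\dia a\,z$.
\item Compute its answers, as a batch for $\A$.
\item For each quantifier of $\mathbf Q$, from the last to the first, split the
current sequence of bits into consecutive pairs. Replace each pair by its
disjunction (for $\exists$) or its conjunction (for $\forall$). Return the
remaining bit.
\end{enumerate}
If a stage receives a malformed input, the result is $0$. Stage 2 is linear by
Proposition~\ref{prop:batch}. Stages 1 and 3 take linear time on a Turing
machine, since each pass of stage 3 halves the sequence. So $f$ is linear.

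Now let $P$ and $\mathbf Q=Q_1\dots Q_\ell$ be given. Put $n=|P|+1+v$ and
$E=\lceil n/2^\ell\rceil+\kappa$. Let $y_1,\dots,y_{2^\ell}$ list
$\{0,1\}^\ell$ in lexicographic order, and take
\[
z=\$\ y_1\,\natural^{E+1}\,?\ \cdots\ y_{2^\ell}\,\natural^{E+1}\,?\,.
\]
For $a\in\{0,1\}^{v-\ell}$, each word $P\dia ay_i$ has length $n$, and
$E\ge e(n)$. So the $i$-th answer of the batch $P\dia a\,z$ is $P(ay_i)$, and
$f(x,a)$ is the value required in~\eqref{eq:elim}. Moreover,
\[
|z|=1+2^\ell(\ell+E+2)\le n+1+2^\ell(\ell+\kappa+3)=O(|P|+B).
\]
Proposition~\ref{prop:normal}, applied to $f$, $x$ and $v-\ell$, yields $P'$.
\end{proof}

It is essential that $c$ depends neither on $\ell$ nor on $P$. This is what
allows us to repeat the construction.

\begin{lemma}\label{lem:iterate}
Suppose that, for given $\ell$ and $B$, programs $P'$
satisfying~\eqref{eq:elim} can be constructed in time polynomial in $|P|+B$.
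Then a quantified circuit of size $s$ with $v$ variables can be evaluated in
time polynomial in
\[
(2c)^{\lceil v/\ell\rceil}\,(s+\ell+B).
\]
If the construction is available for blocks of existential quantifiers only,
the conclusion holds for existential circuits.
\end{lemma}

\begin{proof}
Let $r=\lceil v/\ell\rceil$. Add dummy variables, so that the circuit $C$ has
$r\ell$ inputs. If $C$ is accompanied by a polynomial amount of padding, a
Turing machine computes $C(a)$ in linear time. Proposition~\ref{prop:normal}
thus gives a program $P_0$ of size $(s+\ell)^{O(1)}$ with $P_0(a)=C(a)$ for
all $a$.

Eliminate the quantifiers by blocks of $\ell$, starting from the innermost
block. This produces programs $P_1,\dots,P_r$. From
$|P_{i+1}|\le c\,(|P_i|+B)$ we get, by induction,
\[
|P_i|\le(2c)^i\,(|P_0|+B).
\]
The program $P_r$ has no argument, and its value is the truth value of the
quantified circuit. We evaluate it in time $O(|P_r|^2)$.
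\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. Suppose that $e(n)\le c_0n^{1-\varepsilon}$, with $c_0\ge1$. If
$n^\varepsilon\ge c_02^\ell$, then $e(n)\le n/2^\ell$. Otherwise
$e(n)\le c_0n\le c_0(c_02^\ell)^{1/\varepsilon}$. So there is an integer $c_1$
such that~\eqref{eq:kappa} holds with $\kappa=2^{c_1\ell}$ for all $\ell\ge1$,
and then $B=2^{O(\ell)}$. By Proposition~\ref{prop:elim} and
Lemma~\ref{lem:iterate}, quantified circuits can be evaluated in time
\[
2^{O(v/\ell+\ell)}\,s^{O(1)} .
\]
Take $\ell=\lceil\sqrt v\,\rceil$.

2. If $e(n)=o(n)$, then for each fixed $\ell$, condition~\eqref{eq:kappa} holds
with some constant $\kappa$. The time is then $O(2^{c_2v/\ell}s^{c_2})$, where
$c_2$ does not depend on $\ell$. Take $\ell\ge c_2/\eta$.
\end{proof}

\begin{corollary}\label{cor:main}
Assume $\FPT\ne\Wone$, or the Satisfiability Hypothesis, or merely that
quantified circuits are not easy. Then:
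\begin{enumerate}
\item $\RT\subsetneq\DLIN$;
\item in linear time, one-way automata are strictly weaker than two-way
automata;
\item $\RT$ is closed neither under reversal nor under the operation
$L\mapsto\{yx:xy\in L\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item 1 follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:hyp}, and item 2
then follows from Fact~\ref{fact:oneway}. Each closure property of item 3 is
equivalent to $\RT=\DLIN$~\cite{IJ88,Terrier06}.
\end{proof}

\begin{remark}
The argument does not conflict with the equality of real time and linear time
for nondeterministic automata. For these, sharing the computation on $x$ means
sharing the guesses made on $x$. This preserves a disjunction of answers, which
costs nothing anyway, but it does not preserve a conjunction.
\end{remark}

\section{Hierarchy results}\label{sec:hierarchy}

How many classes lie between real time and linear time? We answer under the
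nonuniform version of $\FPT\ne\Wone$. Say that \emph{the exponent of Clique is
unbounded} if there is no constant $c$ such that, for every fixed $k$, some
algorithm detects $k$-cliques in time $O(N^c)$.

\begin{theorem}\label{thm:dense}
If the exponent of Clique is unbounded, then for all real numbers
$0\le\alpha<\beta$,
\[
\TIME\bigl(n+O(n^\alpha)\bigr)\subsetneq\TIME\bigl(n+O(n^\beta)\bigr).
\]
\end{theorem}

The proof needs to rewrite the end of the input without losing much time.

\begin{lemma}\label{lem:suffix}
Let $K\in\RT$, let $g$ be computable in linear time by a Turing machine, and
let $\gamma\in(0,1)$ be rational. The language of the words $x\dia u$, with a
single $\dia$, such that
\[
|u|\le|x|^\gamma\qquad\text{and}\qquad x\dia g(u)\in K
\]
is recognized in time $n+O(n^\gamma)$.
\end{lemma}

\begin{proof}
A copy of the input moves left at speed $1$. Cell $1$ checks its format and
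feeds two binary counters that measure $|x|$ and $|u|$. The first condition is
thus decided in cell $1$ by time $n+(\log n)^{O(1)}$.

Meanwhile, the cells of $\dia u$ compute $g(u)$ and lay it out, folded, as a
row of virtual cells that follows $x\dia$. This ends at a time
$t_0=O(|u|+1)$. A real-time automaton for $K$ is simulated on $x\dia g(u)$ by
the usual asynchronous method~\cite{Nakamura74}. Each cell stores its last two
simulated states and its simulated time modulo $3$. It makes a step whenever
both its neighbours exist and are not behind it, a border being always ready.
The simulated times of two neighbours differ by at most one, so this
information suffices.

By induction on $t$, every cell has made at least $t$ steps at time $t_0+t$.
So the simulated answer is correct from time
$t_0+|x|+1+|g(u)|=|x|+O(|u|+1)$ on. When the first condition holds, this is at
most $n+O(n^\gamma)$.
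\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Suppose that the two classes are equal, and denote them by $\mathcal C$. We
treat first the case $\alpha<1$. Choose rationals
$\alpha<\alpha'<\gamma<\min(\beta,1)$ and an integer $p$ with
$3+p\alpha'<p\gamma$.

Let $G$ be a graph with $N$ vertices, named by binary words $y_1,\dots,y_N$ of
the same length $O(\log N)$. With $E=\lceil N^{p\alpha'}\rceil$, put
\[
z=\$\ y_1\,\natural^{E+1}\,?\ \cdots\ y_N\,\natural^{E+1}\,?\,.
\]
Let $u_G$ consist of the list of edges of $G$ and a letter-by-letter encoding
of $z$, each followed by a separator. Let $w_G=0^{N^p}\dia u_G$. Notice that
$|u_G|=O(N^{3+p\alpha'})=o(N^{p\gamma})$.

Fix $k$. We define languages $L_k,\dots,L_0\in\mathcal C$, over one alphabet,
with the following property:
\begin{itemize}
\item[$(*)$] for $N$ large enough and for any sequence $a$ of $j$ names,
$w_Ga\in L_j$ iff $a$ extends to a list of the $k$ vertices of a clique of $G$.
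\end{itemize}

For fixed $k$, a Turing machine checks in linear time, on input $u_Ga$, whether
$a$ lists a $k$-clique. Let $g$ be the bit it returns, and let $K$ be the set of
words that end with $1$. Lemma~\ref{lem:suffix} yields $L_k$.

Suppose that $L_{j+1}$ is defined. As it belongs to $\mathcal C$, some
automaton $\A$ recognizes it in time $n+O(n^\alpha)$. Let $g(u)$ be $u$
followed by the word $z$ that is encoded in $u$, or by nothing if $u$ is
malformed. By Proposition~\ref{prop:batch}, we may apply
Lemma~\ref{lem:suffix} to $g$ and $K=\Some(\A)$. Let $L_j$ be the resulting
language. It is in $\mathcal C$, because $\gamma<\beta$. For $N$ large, $w_Ga$
satisfies the length condition of the lemma. Moreover, $E$ exceeds the delay
$O(N^{p\alpha})$ of $\A$ on the words $w_Gay_i$. Then $w_Ga\in L_j$ iff
$w_Gay_i\in L_{j+1}$ for some $i$, which gives $(*)$.

A Turing machine decides $L_0$ in time $O(n^2)$. Hence it detects $k$-cliques
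in time $O(N^{2p})$, the finitely many small graphs being treated apart. Since
$p$ does not depend on $k$, the exponent of Clique is bounded.

If $\alpha\ge1$, no sharing is needed. Choose rationals $\alpha'>\alpha$ and
$\gamma\in(0,1)$ with $\alpha'+\gamma<\beta$. Take $E=0$ and $p>3/\gamma$, and
define $w_G$ and $L_k$ as above. Let $L_j$ be the set of words $x\dia u$ such
that $|u|\le|x|^\gamma$ and $x\dia uy\in L_{j+1}$ for some name $y$ listed in
$u$. An automaton tries these at most $n^\gamma$ names one after the other.
Each run is stopped by a counter after $O(n^{\alpha'})$ steps. So
$L_j\in\mathcal C$ and $(*)$ holds. Now $k$-cliques are detected in time
$O(N^{p(1+\beta)})$, again a contradiction.
\end{proof}

\subsection*{Other closure properties}

Closure under concatenation is not known to imply $\RT=\DLIN$, so it is not
covered by Corollary~\ref{cor:main}. However, it also eliminates quantifiers.

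\begin{theorem}\label{thm:concat}
There are languages $L_1,L_2\in\RT$, with $L_1$ regular, such that existential
circuits are easy if $L_1L_2$ or $(L_1\cup L_2)^+$ belongs to $\DLIN$.
Consequently, under $\FPT\ne\Wone$ or the Satisfiability Hypothesis, neither
$\RT$ nor $\DLIN$ is closed under concatenation or under iteration.
\end{theorem}

\begin{proof}
Let $\square$, $\vdash$, $\dashv$ be new letters. Consider the words
$\square^i\dia P\dia a$, where $P$ is a program with $v\ge|a|$ arguments and
$0\le i<2^{v-|a|}$. Let $L_0$ be the set of those with $P(ay)=1$, where $y$ is
$i$ written with $v-|a|$ bits. By Fact~\ref{fact:linear}, some automaton $\A$
recognizes $L_0$ in time $c_0n$.

Let $L_1={\vdash}\,\square^*$. Let $L_2$ be the set of words
$w\,\natural^m{\dashv}$, with $w$ over the alphabet of $L_0$, such that cell
$1$ is accepting at time $|w|+m+1$ in the computation of $\A$ on $w$. To
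recognize $L_2$ in real time, run $\A$, reading $\natural$ and $\dashv$ as
$\sharp$. A signal from the right border checks the format and freezes the
answer. So $L_1$, $L_2$ and their union are in $\RT$.

Let $P$ have $v\ge\ell$ arguments, and let $m=c_0(2^\ell+|P|+v+2)$. For
$a\in\{0,1\}^{v-\ell}$, consider
\[
W={\vdash}\ \square^{2^\ell-1}\,\dia P\dia a\ \natural^m\,{\dashv}\,.
\]
It contains one $\vdash$ and one $\dashv$. So it belongs to $(L_1\cup L_2)^+$
iff it belongs to $L_1L_2$. By the choice of $m$, this happens iff
$\square^i\dia P\dia a\in L_0$ for some $i<2^\ell$, that is, iff $P(ay)=1$ for
some $y\in\{0,1\}^\ell$.

If one of the two languages is in $\DLIN$, this condition is a linear function
of $x=(P,2^\ell,m)$ and $a$. Proposition~\ref{prop:normal} then
gives~\eqref{eq:elim} for existential quantifiers, with $B=2^\ell$ and with $c$
independent of $\ell$. Apply Lemma~\ref{lem:iterate} with
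$\ell=\lceil\sqrt v\,\rceil$, and then Lemma~\ref{lem:hyp}.
\end{proof}

\section*{Some remarks about dimension and logic}

\subsection*{Words on two-dimensional automata}

Write a word of length $n$ on the first row of an otherwise blank $n\times n$
picture. A two-dimensional automaton then recognizes the language $L_1L_2$ of
Theorem~\ref{thm:concat} in linear time. It copies the word on every row and
marks the diagonal. Row $i$ tests the factorization at position $i$, and the
first column collects the results. So, unless $\FPT=\Wone$, a second dimension
increases the power of linear time even on words.

\subsection*{Horn logics}

The characterizations of~\cite{GG19} and~\cite{BGO17} are
\begin{align*}
\RT&=\text{pred-ESO-HORN},\\
\DLIN&=\text{monot-ESO-HORN}^1(\forall^2,\mathrm{arity}\ 2).
\end{align*}
By Corollary~\ref{cor:main}, the first logic is strictly less expressive than
the second unless $\FPT=\Wone$. By Theorem~\ref{thm:space}, neither captures
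linear space.

\section*{Conclusion}

For deterministic one-dimensional automata, we have obtained
\[
\RT\ \subsetneq\ \DLIN\ \subsetneq\ \DSPACE(n),
\]
where the first separation assumes $\FPT\ne\Wone$ and the second is
unconditional. Under this assumption, the robustness of $\NLIN$ used
in~\cite{GOR12} is specific to nondeterminism: a deterministic automaton loses
power if it is confined to real time, or to one-way communication in linear
time.

We have not removed the hypothesis from the first separation, and we do not know
whether $\mathrm P\ne\mathrm{NP}$ would suffice. Our method removes $O(\log n)$
quantifiers each time the size $n$ of the program is multiplied by a constant,
and this is why it stops at $2^{O(\sqrt v)}$. The question of~\cite{GOR12} on
the alternation of second-order quantifiers of bounded arity also remains open.

\appendix
\section{The universal automaton}

Definitions of intrinsic universality vary, and some of them allow a shift. We
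recall the classical construction in order to confirm the exact form of
Fact~\ref{fact:univ}.

\begin{proof}[Proof of Fact~\ref{fact:univ}]
Encode the elements of $S$ by distinct binary words of a common length $m\ge1$.
The \emph{block} $\varphi(q)$ consists of the following parts, separated by
punctuation from a fixed alphabet:
\begin{itemize}
\item a start symbol, which carries a \emph{head} in its initial state;
\item a field \emph{current}, which contains the code of $q$;
\item a field \emph{next}, which contains $0^m$;
\item for each $(p_1,p_2,p_3)\in S^3$, an \emph{entry} made of four fields,
which contain the codes of $p_1$, $p_2$, $p_3$ and $\delta(p_1,p_2,p_3)$.
\end{itemize}
All blocks have the same length $k\ge3$, and $\varphi$ is injective. A head is
a finite control that reads and writes its cell and moves by at most one cell.
A row of heads that never meet therefore evolves by a local rule
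$\Upsilon^3\to\Upsilon$. Every head runs the following procedure, which does
not depend on $S$ or $\delta$.
\begin{enumerate}
\item For each entry of its block, it compares the first three fields with the
\emph{current} fields of the left block, its own block and the right block. It
then goes through the fourth field and its own \emph{next} field bit by bit,
and copies each bit if the three comparisons have succeeded.
\item It copies \emph{next} to \emph{current}, resets \emph{next} to $0^m$, and
returns to its start symbol in its initial state.
\end{enumerate}
To compare or copy two fields, the head shuttles between them and advances one
mark in each. It finds the fields from the punctuation, and erases the marks at
the end. Every comparison and every pass is carried to its end, whatever the
bits are. The outcomes are kept in the finite control.

Thus the moves and marks of a head do not depend on the contents of the
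\emph{current} and \emph{next} fields. All heads remain in step, at distance
$k$ from one another, and no field is marked by two heads at the same time.
They all begin phase 2 together, after all comparisons are over. They all
finish after the same number $\tau$ of steps. At that moment, block $i$ is
$\varphi(\delta(\xi_{i-1},\xi_i,\xi_{i+1}))$, as required.
\end{proof}

\end{document}
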